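\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gp}{{\mathfrak{p}}}
\newcommand{\gq}{{\mathfrak{q}}}
\newcommand{\gP}{{\mathfrak{P}}}
\newcommand{\Kab}{K^{\textup{ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\Lcal}{{\mathcal L}}

\begin{document}

\title[A Short Proof of a Height Bound]{A Short Proof of the Height Bound for Elliptic Curves over Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Baker and Silverman, the nontorsion points of an elliptic
curve over the maximal abelian extension of a number field have
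canonical height bounded away from zero. We give a short proof that
treats all curves alike. It needs neither Serre's open image theorem nor
complex multiplication, and it uses no N\'eron functions and no
induction. The same argument applies to abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Lehmer's problem asks how fast a positive height can tend to zero as the
degree of a point grows. Over abelian extensions it cannot tend to zero
at all. For the multiplicative group this is due to Amoroso and
Dvornicich~\cite{AD} over~$\QQ$ and to Amoroso and Zannier~\cite{AZ} over
any number field. The elliptic version was established by
Baker~\cite{Baker} for curves with complex multiplication~(CM) or
nonintegral $j$-invariant, and completed by Silverman~\cite{Sil}. The
purpose of this note is to give a simpler proof of it.

\begin{theorem}[Baker, Silverman]
\label{thm:main}
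For every elliptic curve~$E$ over a number field~$K$ there exists
$C=C(E/K)>0$ for which the canonical height satisfies
$$
  \hhat(P)>C\qquad\text{for all $P\in E(\Kab)$ of infinite order.}
$$
\end{theorem}

\begin{remark}
The method of~\cite{AD,Baker,Sil} is to form a combination of conjugates
of~$P$ that is $p$-adically close to the origin. Such a point has large
height unless it equals the origin, and torsion can make that happen.
This is the reason why Silverman appeals to Serre's
theorem~\cite{Serre}, and why CM curves require a separate argument. We
avoid the problem by first moving~$P$ into the kernel of reduction at
\emph{two} primes of different residue characteristics, where there is
no torsion.
\end{remark}

Section~\ref{sec:history} reviews the existing proofs and says what is
borrowed from them, and Section~\ref{sec:prelim} lists textbook facts.
Sections~\ref{sec:torsion} and~\ref{sec:congruence} contain one lemma
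each. The two lemmas are combined in Section~\ref{sec:proof}, and
Section~\ref{sec:av} carries the proof over to higher dimension.

\section{Earlier Proofs}
\label{sec:history}

\subsection{Known Approaches}
Table~\ref{table:proofs} shows the main tool that each proof uses beyond
standard facts on heights and ramification. The paper~\cite{BS} treats
all abelian varieties, by different arguments for CM and non-CM simple
factors; the theorem of Zarhin that it invokes rests on Faltings' work.
Ferraguti and Pagano~\cite{FP} study canonical heights of rational maps,
and non-CM curves enter there through Latt\`es maps. For CM curves more
is known: Ratazzi~\cite{Ratazzi} has a bound of Dobrowolski type relative
to~$\Kab$, and Jenvrin's constant~\cite{Jenvrin} depends only
on~$[K:\QQ]$ and~$j(E)$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|} \hline
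Reference & Curves & Main tool \\ \hline\hline
Baker (2003) \cite{Baker} & CM & lift of Frobenius, descent \\ \hline
Baker (2003) \cite{Baker} & $j$ nonintegral & averages of local heights \\ \hline
Silverman (2004) \cite{Sil} & non-CM & Serre's theorem \\ \hline
Baker--Silverman (2004) \cite{BS} & all & Zarhin's theorem, CM theory \\ \hline
Jenvrin (2025) \cite{Jenvrin} & CM & Galois homotheties \\ \hline
Ferraguti--Pagano (2026) \cite{FP} & non-CM & equidistribution \\ \hline
This note & all & a second good prime \\ \hline
\end{tabular}
\medskip
\caption{Proofs of Theorem~\ref{thm:main}}
\label{table:proofs}
\end{table}

\subsection{Sources of the Present Argument}
Our proof is closest to Silverman's. From~\cite{Sil} we take the
characteristic polynomial of Frobenius as an operator on~$E(\Kab)$, used
there at one prime for the unramified case, and the idea of computing in
the formal group. Lemma~\ref{lem:congruence} is a form of the congruence
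of Amoroso and Dvornicich~\cite[Lemma~2]{AD}, as localized
in~\cite{Baker,Sil}. That Weil heights can replace N\'eron functions was
observed in~\cite{BS}, following a suggestion of David.

The plan of disposing of torsion by first applying an element of the
group ring also has precedents. It is used for the multiplicative group
by Amoroso, David and Zannier~\cite[Proposition~4.2]{ADZ} (see
also~\cite{AZ2}) and for CM curves by Jenvrin~\cite{Jenvrin}. Their
element is built from automorphisms that act on torsion as scalars, so
one has to know that the image of Galois is large. The step that appears
to be new is to use the Frobenius polynomial of a second prime instead.
This requires no information about the image of Galois.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The following symbols are used throughout.
\begin{list}{}{\setlength{\labelwidth}{3em}\setlength{\leftmargin}{4em}\setlength{\labelsep}{1em}}
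\item[$d$] the degree $[K:\QQ]$.
\item[$G$] the abelian group $\Gal(\Kab/K)$.
\item[$E$] a curve $y^2=x^3+a_4x+a_6$ with $a_4,a_6$ integers of~$K$. A
prime of~$K$ is called \emph{good} if it does not divide the
discriminant of this equation.
\item[$h$] the absolute logarithmic Weil height.
\item[$\|P\|$] the number $\hhat(P)^{1/2}$.
\item[$|\cdot|_w$] the absolute value at a place~$w$. If~$w$ lies above
the rational prime~$p$, then $|p|_w=1/p$.
\end{list}

Infinitely many primes~$\gp$ of~$K$ have $K_\gp=\QQ_p$. Indeed, let
$f\in\ZZ[X]$ be the minimal polynomial of an integral generator of~$K$.
Infinitely many~$p$ divide a nonzero value of~$f$, and for all but
finitely many of them Hensel's lemma gives a root of~$f$ in~$\QQ_p$.

\subsection{Heights}
The canonical height is a nonnegative $G$-invariant quadratic form
on~$E(\Kab)$ that vanishes exactly at the torsion points. In
particular~$\|\cdot\|$ obeys the triangle inequality. There is a
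constant $c\ge0$, depending only on the equation of~$E$, with
\begin{equation}
\label{eq:compare}
  \hhat(P)\ge\tfrac12h\bigl(x(P)\bigr)-c\qquad\text{for all $P\ne O$.}
\end{equation}
For these facts see~\cite[VIII.5.10, VIII.9.3]{AEC}.

Let~$L/K$ be finite, let $\alpha\in L$, and let~$\gp$ be a prime of~$K$.
In the sum defining~$h(\alpha)$ all terms are nonnegative, and the places
above~$\gp$ have total weight $[K_\gp:\QQ_p]/d\ge1/d$. So for $M\ge1$,
\begin{equation}
\label{eq:weil}
  |\alpha|_w\ge M\ \text{for all $w\mid\gp$}
  \quad\Longrightarrow\quad h(\alpha)\ge\frac{\log M}{d}.
\end{equation}

\subsection{The Kernel of Reduction}
\label{subsec:kernel}
Let~$w$ be a place of~$L$ above a good prime of residue
characteristic~$p$. The points of~$E(L_w)$ that reduce to~$O$ form a
group in which every torsion point has $p$-power
order~\cite[VII.3.1]{AEC}. The parameter $z=-x/y$, with $z(O)=0$,
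identifies this group with the formal group of~$E$ on the disc
$|z|_w<1$~\cite[VII.2.2]{AEC}. For points $P,P'$ in it we have
\begin{align}
  |x(P)|_w&=|z(P)|_w^{-2}\qquad\text{if $P\ne O$,}\label{eq:xz}\\
  |z(P-P')|_w&\le|z(P)-z(P')|_w,\label{eq:diff}\\
  |z(pP)|_w&\le\max\bigl\{1/p,\ |z(P)|_w^p\bigr\}.\label{eq:mult}
\end{align}
The first holds because $|y|_w^2=|x|_w^3$. The second holds because
subtraction is given by an integral power series in~$X,Y$ that vanishes
for $X=Y$ and so is divisible by $X-Y$. The third holds because
multiplication by~$p$ has the form $pf_1(T)+f_2(T^p)$, where~$f_1,f_2$ are
integral series without constant term~\cite[IV.4.4]{AEC}.

\section{A Torsion-Free Subgroup}
\label{sec:torsion}

For a good prime~$\gp$, put
$$
  \Gamma_\gp=\bigl\{P\in E(\Kab):
  \text{$P$ reduces to $O$ at every prime above $\gp$}\bigr\}.
$$
This is a $G$-stable subgroup. By Section~\ref{subsec:kernel},
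\emph{the intersection $\Gamma_\gp\cap\Gamma_\gq$ is torsion-free
whenever~$\gp$ and~$\gq$ have different residue characteristics.}
Silverman's operator moves any point into~$\Gamma_\gp$ while changing its
height by a bounded factor.

\begin{lemma}
\label{lem:frobenius}
Let~$\gp$ be a good prime of norm $N\ge7$. There is an element
$\Phi_\gp\in\ZZ[G]$ such that, for all $P\in E(\Kab)$,
$$
  \Phi_\gp P\in\Gamma_\gp
  \qquad\text{and}\qquad
  \|P\|\le\|\Phi_\gp P\|\le2N\|P\|.
$$
\end{lemma}

\begin{proof}
By Hasse's theorem~\cite[V.1.1, V.2.3.1]{AEC}, the Frobenius
endomorphism~$\phi$ of the reduced curve satisfies $\phi^2-a\phi+N=0$ for
an integer~$a$ with $|a|\le2\sqrt N$. Choose a Frobenius element
$\sigma\in G$ at a prime~$\gP$ of~$\Kab$ above~$\gp$, that is, an element
that fixes~$\gP$ and induces the $N$th power map on its residue field. Put
$$
  \Phi_\gp=\sigma^2-a\sigma+N.
$$
Any prime above~$\gp$ is of the form~$\gamma\gP$ with $\gamma\in G$, and
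$\gamma\sigma\gamma^{-1}=\sigma$ is a Frobenius element there too. So
reduction at each of these primes turns~$\sigma$ into~$\phi$, which gives
$\Phi_\gp P\in\Gamma_\gp$.

By the triangle inequality, $\|\Phi_\gp P\|$ differs from~$N\|P\|$ by at
most $(1+|a|)\|P\|$. Since $N\ge7$, the integer $1+|a|$ is less than~$N$.
Both inequalities follow.
\end{proof}

\section{A Congruence in Abelian Extensions}
\label{sec:congruence}

We use the local Kronecker--Weber theorem: every finite abelian extension
of~$\QQ_p$ lies in~$\QQ_p(\zeta)$ for some root of
unity~$\zeta$~\cite[Theorem~14.2]{Wash}. Recall also that~$\QQ_p(\zeta)$
has ring of integers~$\ZZ_p[\zeta]$, and that it is unramified if the
order of~$\zeta$ is prime to~$p$.

\begin{lemma}[after Amoroso--Dvornicich]
\label{lem:congruence}
Suppose that $K_\gp=\QQ_p$, and put $r=p^{-1/(p-1)}$. If~$L/K$ is a finite
abelian extension ramified at~$\gp$, then some $\tau\ne1$ in $\Gal(L/K)$
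satisfies
$$
  |\tau\alpha-\alpha|_w\le r
$$
for every place $w\mid\gp$ of~$L$ and every $\alpha\in L$ with
$|\alpha|_w\le1$.
\end{lemma}

\begin{proof}
Fix one place $w\mid\gp$, and choose a root of unity~$\zeta$ of least
order with $L_w\subset\QQ_p(\zeta)$. As~$L_w$ is ramified, $p$ divides
this order, so $L_w\not\subset\QQ_p(\zeta^p)$. Hence some
automorphism~$\tau$ of $\QQ_p(\zeta)/\QQ_p(\zeta^p)$ restricts to a
nontrivial element of $\Gal(L/K)$. The quotient $\tau\zeta/\zeta$ is a
primitive $p$th root of unity, so $|\tau\zeta-\zeta|_w=r$. If
$|\alpha|_w\le1$, then $\alpha\in\ZZ_p[\zeta]$, so $\tau\zeta-\zeta$ divides
$\tau\alpha-\alpha$. This proves the inequality at~$w$.

Every other place above~$\gp$ is given by
$\alpha\mapsto|\gamma\alpha|_w$ for some $\gamma\in\Gal(L/K)$. Since
$\gamma(\tau\alpha-\alpha)=\tau(\gamma\alpha)-\gamma\alpha$, the
same~$\tau$ works there.
\end{proof}

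\section{Proof of the Main Theorem}
\label{sec:proof}

Choose a good prime~$\gp$ with
$$
  K_\gp=\QQ_p,\qquad p\ge7,\qquad \log p>d(c+1),
$$
and any good prime $\gq\nmid p$ of norm $q\ge7$. These choices involve
only~$E/K$, so Theorem~\ref{thm:main} is a consequence of the following
explicit statement.

\begin{theorem}
\label{thm:explicit}
If $P\in E(\Kab)$ has infinite order, then
$$
  \hhat(P)>\frac{1}{64p^4q^2}.
$$
\end{theorem}

\begin{proof}
Put $Q=\Phi_\gp\Phi_\gq P=\Phi_\gq\Phi_\gp P$ and $L=K(Q)$. By
Lemma~\ref{lem:frobenius}, the point~$Q$ lies in the torsion-free
$G$-stable group $\Gamma=\Gamma_\gp\cap\Gamma_\gq$, and
$$
  0<\|Q\|\le4pq\|P\|.
$$

We claim that there is a nonzero $R\in\Gamma\cap E(L)$ with
\begin{equation}
\label{eq:R}
  \|R\|\le2\|Q\|
  \qquad\text{and}\qquad
  |z(R)|_w\le r\quad\text{for all $w\mid\gp$.}
\end{equation}
If~$L/K$ is unramified at~$\gp$, take $R=Q$; here $|z(Q)|_w<1$ forces
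$|z(Q)|_w\le1/p\le r$. Otherwise take $R=\tau Q-Q$, with~$\tau$ as in
Lemma~\ref{lem:congruence}. This point is nonzero because~$Q$
generates~$L$, and~\eqref{eq:diff} gives
$|z(R)|_w\le|\tau z(Q)-z(Q)|_w\le r$.

Since~$\Gamma$ is torsion-free, $pR\ne O$. At every $w\mid\gp$ we have
$|z(pR)|_w\le1/p$ by~\eqref{eq:mult}, and so $|x(pR)|_w\ge p^2$
by~\eqref{eq:xz}. Now~\eqref{eq:compare} and~\eqref{eq:weil} give
$$
  \hhat(pR)\ge\frac{\log p}{d}-c>1.
$$
Therefore $1<\|pR\|\le2p\|Q\|\le8p^2q\|P\|$.
\end{proof}

\begin{remark}
For non-CM curves, the constant in~\cite{Sil} is~$1/(18p^2)$, which is
better as a function of~$p$. The prime there must also satisfy
$E(\Kab)[p]=\{O\}$, and no such condition is imposed here. We neither use
nor reprove the separate fact that a non-CM curve has only finitely many
torsion points over~$\Kab$.
\end{remark}

\section{Extension to Abelian Varieties}
\label{sec:av}

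The same steps prove the main result of~\cite{BS}, with no decomposition
into simple factors and no appeal to Zarhin or Faltings.

\begin{theorem}[Baker--Silverman]
Let~$A$ be an abelian variety of dimension $g\ge1$ over a number
field~$K$, with a symmetric ample line bundle~$\Lcal$. Then~$\hhat_\Lcal$
has a positive lower bound on the points of infinite order in~$A(\Kab)$.
\end{theorem}

\begin{proof}
After replacing~$\Lcal$ by a power, use it to embed~$A$ in~$\PP^n$ with
$O=[1:0:\dots:0]$, and let $t_i=X_i/X_0$ for $1\le i\le n$. Put
$\|\cdot\|=\hhat_\Lcal^{1/2}$, and fix $c\ge0$ with $\hhat_\Lcal\ge h-c$
on~$A$. Call a prime of~$K$ good if the closure of~$A$ in~$\PP^n$ over its
local ring is an abelian scheme; all but finitely many primes are good.
Choose~$\gp,\gq$ and define $\Gamma=\Gamma_\gp\cap\Gamma_\gq$ as before.
Reduction at a good prime is injective on torsion of order prime to the
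residue characteristic~\cite[Theorem~C.1.4]{HS}, so~$\Gamma$ is
torsion-free.

By Weil's theorem~\cite[\S\S19, 21]{Mumford}, the Frobenius endomorphism
at a good prime of norm~$N$ is annihilated by a monic $F\in\ZZ[X]$ of
degree~$2g$ whose complex roots~$\lambda_j$ have modulus~$\sqrt N$. Use
$F(\sigma)$ as the operator in Lemma~\ref{lem:frobenius}. The height
extends to a $G$-invariant positive semidefinite Hermitian form on
$A(\Kab)\otimes\CC$, and each $\sigma-\lambda_j$ changes lengths by a
factor between $\sqrt N-1$ and $\sqrt N+1$. So the lemma holds with
$(4N)^g$ in place of~$2N$.

The~$t_i$ generate the ideal of the zero section in the chart $X_0\ne0$.
By smoothness, some~$g$ of them, say $z=(z_1,\dots,z_g)$, are parameters
for the formal group over~$\ZZ_p$, and every~$t_i$ is a series
in~$\ZZ_p[[z]]$ without constant term. On the kernel of reduction at
$w\mid\gp$ we therefore have
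$$
  |z|_w:=\max_j|z_j|_w=\max_i|t_i|_w.
$$
The components of the subtraction law lie in the ideal generated by the
$X_j-Y_j$, so~\eqref{eq:diff} still holds.

Given~$P$ of infinite order, the proof of Theorem~\ref{thm:explicit} now
produces $Q\in\Gamma$ with $0<\|Q\|\le(16pq)^g\|P\|$ and a nonzero
$R\in\Gamma$ satisfying~\eqref{eq:R}. Multiplication by~$p$ is given by
$pz$ plus terms of degree at least two, so it multiplies~$|z|_w$ by at
most~$r$ on the polydisc $|z|_w\le r$. Hence the nonzero point $S=p^pR$
has $|z(S)|_w\le1/p$ for all $w\mid\gp$. Choose~$i$ with $t_i(S)\ne0$.
By~\eqref{eq:weil},
$$
  \hhat_\Lcal(S)\ge h(S)-c\ge h\bigl(1/t_i(S)\bigr)-c
  \ge\frac{\log p}{d}-c>1.
$$
Thus $1<\|S\|\le2p^p(16pq)^g\|P\|$.
\end{proof}

\end{document}
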